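\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\tinj}{t_{\mathrm{inj}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pq}{\Pi_{\mathrm{qr}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Optimal lower bounds for testing linear inequalities\\ of subgraph statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of a fixed induced subgraph in a large graph can be estimated from a sample of constant size. This led Goldreich and Shinkar to ask whether every graph property defined by a linear inequality in such densities can be tested with a constant number of queries. Gishboliner, Shapira and Stagni gave a counterexample, which requires a sample of $n^{0.01}$ vertices. They asked for its optimal sample complexity, and whether a sample of $o(n)$ vertices suffices for all properties of this type.

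We answer both questions. Our main result is that there is a single linear inequality of subgraph densities for which every tester, even an adaptive one with two-sided error, must make $\Omega(n^2)$ queries. In other words, it must read a constant fraction of the input. We also show that the sample complexity of the original counterexample is $\Theta(\sqrt n)$.

The main idea is to use one inequality to impose a list of constraints on every tuple of vertices, and to choose constraints which leave room for exactly $n$ vertices. A single violated constraint then cannot be repaired without changing a constant fraction of the graph.
\end{abstract}

\section{Introduction}

This paper concerns property testing in the \emph{dense graph model} of Goldreich, Goldwasser and Ron \cite{GGR}. An $n$-vertex graph is \emph{$\eps$-far} from a graph property $\Pi$ if its adjacency matrix differs in at least $\eps n^2$ entries from that of every graph in $\Pi$ on the same vertex set. An \emph{$\eps$-tester} for $\Pi$ is a randomized algorithm which knows $n$ and queries entries of the adjacency matrix. With probability at least $\frac23$, it must accept if the input is in $\Pi$ and reject if the input is $\eps$-far from $\Pi$. A tester is \emph{canonical} if its decision is a function of the isomorphism type of the subgraph induced by a uniformly random set of $s$ vertices, and then $s$ is its \emph{sample complexity}. By a theorem of Goldreich and Trevisan \cite{GT}, a tester making $q$ queries yields a canonical tester with sample complexity $O(q)$.

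For an $h$-vertex graph $H$, let $p(H,G)$ be the probability that a random set of $h$ vertices of $G$ induces a copy of $H$. We study the following properties.

\begin{definition}
Let $h\ge2$ be an integer, let $b$ be rational, and let $w$ assign a rational weight $w_H\geq 0$ to each $h$-vertex graph $H$. Then $\Pi_{h,w,b}$ consists of the graphs $G$ with
\[
\sum_H w_H\cdot p(H,G)\le b .
\]
\end{definition}

When $b=0$, this says that $G$ avoids finitely many induced subgraphs. Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} proved that such properties can be tested with a number of queries depending only on $\eps$. Goldreich and Shinkar \cite[Open Problem 3.11]{GS} asked whether every $\Pi_{h,w,b}$ has a so-called proximity oblivious tester, which would give the same conclusion for all $b$. Gishboliner, Shapira and Stagni \cite{GSS} showed that the answer is negative. Write $\tinj(H,G)$ for the probability that a random injection $V(H)\to V(G)$ maps edges to edges, and put
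\[
\Pq=\{G:\phi(G)\le0\},\qquad \phi(G)=2\tinj(C_4,G)-\tinj(K_2,G)+\tfrac38 .
\]
This property has the form $\Pi_{4,w,5/16}$ \cite[Lemma 2.1]{GSS}, and its members are quasirandom.

\begin{theorem}[\cite{GSS}]\label{thm:GSS}
For large $n$, every canonical $0.1$-tester for $\Pq$ samples more than $n^{0.01}$ vertices.
\end{theorem}

As far as we know, no better lower bound has been proved for any property $\Pi_{h,w,b}$, for either samples or queries. The following was left open in \cite{GSS}.

\begin{problem}[\cite{GSS}]\label{prob}
Can every property $\Pi_{h,w,b}$ be tested with sample complexity $o(n)$? What is the optimal sample complexity of $\Pq$?
\end{problem}

Our main result gives a negative answer to the first question. In fact, it shows that a linear inequality can be as hard to test as any graph property.

\begin{theorem}\label{thm:main}
There are a tuple $(h,w,b)$ and constants $\eps,c>0$ such that for every sufficiently large $n$, every $\eps$-tester for $\Pi_{h,w,b}$ makes at least $cn^2$ queries on some $n$-vertex input. In particular, every canonical $\eps$-tester for $\Pi_{h,w,b}$ has sample complexity $\Omega(n)$.
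\end{theorem}

The tester may be adaptive and have two-sided error, and both bounds are optimal up to constant factors. The constants $h$ and $1/\eps$ in our proof are very large, and we have not tried to reduce them.

Quadratic lower bounds were known for graph properties which are only required to be in NP \cite{GGR,GT} or in P \cite{GKNR}. Among locally defined properties in other models, the closest results are those of Ben-Sasson, Harsha and Raskhodnikova \cite{BHR} on low-density parity-check codes, and of Adler, K\"ohler and Peng \cite{AKP} on first-order properties of bounded-degree graphs. Like ours, both rely on expanders. In the dense model, however, forbidding finitely many subgraphs cannot produce a hard property, by \cite{AFKS}.

Let us outline the proof of Theorem \ref{thm:main}. The first step is to show that one inequality can enforce any finite list of \emph{rules}. A rule forbids a configuration of boundedly many vertices, described by their adjacencies, their degrees and the correlations between their neighborhoods. We do this by summing unbiased estimators of $r$-th powers of suitable densities. For $r\equiv2\pmod4$, the sum is negative on the graphs that we wish to accept. On the other hand, no estimator is ever below $-O(n^{-r/2})$, so for large $r$ even one forbidden configuration makes the sum positive.

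Next, we write two codewords $X,Y$ of length $\Theta(n^2)$ into the adjacency matrix. The rules say that $X$ and $Y$ satisfy their parity checks and have disjoint supports. The aim is a reduction from set disjointness, following the method of Blais, Brody and Matulef \cite{BBM} in the general form given by Goldreich \cite{Gol}, who also combined it with error-correcting codes. The obstacle is that if the supports meet in just one entry, then deleting one vertex removes the violation.

What saves the reduction is that distance is measured between graphs of the same order, so a deleted vertex has to be replaced. We give every vertex an address, written in its neighborhood using the Hadamard code. Self-correction, as in Blum, Luby and Rubinfeld \cite{BLR}, shows that in any nearby graph obeying the rules \emph{every} vertex has a valid address, even if its neighborhood was rewritten completely. Addresses cannot repeat, and we arrange that exactly $n$ of them are available. So all addresses are occupied, all parity checks are still in force, and the nearby graph contains the same $X$ and $Y$.

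Our second result answers the other question in Problem \ref{prob}. It replaces the exponent in Theorem \ref{thm:GSS} by the optimal one, for the same property and the same proximity parameter.

\begin{theorem}\label{thm:sqrt}
For large $n$, every canonical $0.1$-tester for $\Pq$ samples more than $\sqrt n/50$ vertices. Conversely, for every $\eps\in(0,1)$ and $n\ge n_0(\eps)$, the property $\Pq$ has a canonical $\eps$-tester with sample complexity $O(\sqrt n/\eps^2)$.
\end{theorem}

The point here is that, up to small edit distance, $\Pq$ is described by the condition $\tr A^4\le(6+o(1))n^3$ on the $\pm1$ adjacency matrix $A$. As in \cite{GSS}, the lower bound compares members of $\Pq$ with blowups. The spectral description lets us use blowups whose parts have constant average size.

\paragraph{Paper overview:} Section \ref{sec:main} is devoted to Theorem \ref{thm:main} and Section \ref{sec:sqrt} to Theorem \ref{thm:sqrt}. The two sections are independent. Throughout, $n$ is assumed to be sufficiently large.

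\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by finding out what a single inequality can express. Write $G(u,v)\in\{0,1\}$ for the entries of the adjacency matrix, with $G(v,v)=0$. Tuples of vertices may have repeated entries unless stated otherwise. The \emph{pattern} of a tuple records which of its entries are equal and which are adjacent. A \emph{statistic} with \emph{roots} $\bar x=(x_1,\dots,x_a)$ is an expression
\[
\sigma(\bar x)=\EE_{\bar v\in V(G)^t}\,f(\bar x,\bar v),
\]
where $t\ge1$ and $f$ is a fixed rational-valued function of the pattern of $(\bar x,\bar v)$. These are essentially the rooted densities used in flag algebras \cite{RazFlag}. Sums and products of statistics are statistics, as one sees by using disjoint sets of variables $\bar v$. So is the average of a statistic over one of its roots.

Fix a finite nonempty set $D\subseteq(0,1)$ of rationals. Call an $n$-vertex graph \emph{$D$-regular} if each of its degrees is within $2$ of $cn$ for some $c\in D$. We will use the statistic
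\[
\pi(x)=\prod_{c\in D}\left(\frac{\deg(x)}n-c\right).
\]

\begin{lemma}\label{lem:stat}
For every finite set $\Sigma$ of statistics containing $\pi$, there is a tuple $(h,w,b)$ such that the following holds for all large $n$ and all $n$-vertex graphs $G$.
\begin{enumerate}
\item If $G$ is $D$-regular and $|\sigma(\bar x)|\le n^{-2/3}$ for all $\sigma\in\Sigma$ and all $\bar x$, then $G\in\Pi_{h,w,b}$.
\item If $G\in\Pi_{h,w,b}$, then $|\sigma(\bar x)|=O(n^{-1/4})$ for all $\sigma\in\Sigma$ and all $\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $\Sigma$ all statistics obtained from its members by identifying roots. It is then enough to consider tuples $\bar x$ with distinct entries. Fix $r\equiv2\pmod4$ which is at least four times the number of roots of each member of $\Sigma$. Implicit constants below depend only on $\Sigma$ and $r$.

For $\sigma\in\Sigma$, with $a,t,f$ as above, let $z_\sigma(G)$ be the average of $\prod_{i=1}^rf(\bar x,\bar v_i)$ over all tuples $(\bar x,\bar v_1,\dots,\bar v_r)$ of $a+rt$ \emph{distinct} vertices. Put $z=\sum_{\sigma\in\Sigma} z_\sigma$, and let $h$ be the largest value of $a+rt$. A random tuple of distinct vertices can be chosen inside a random $h$-set, so $z(G)=\sum_Hz(H)p(H,G)$, where $H$ ranges over the $h$-vertex graphs. Choose an integer $b$ so large that all the numbers $w_H:=z(H)+b$ are nonnegative. Then $G\in\Pi_{h,w,b}$ if and only if $z(G)\le0$.

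Fix $\sigma$ and $\bar x$. Let the \emph{blocks} $\bar v_1,\dots,\bar v_r\in V(G)^t$ be uniform and independent, and set
\[
U_\sigma(\bar x)=\EE\Big[\mathbf 1[\text{all $a+rt$ vertices are distinct}]\cdot\prod_{i=1}^rf(\bar x,\bar v_i)\Big].
\]
Then $z_\sigma(G)$ equals $\EE_{\bar x}U_\sigma(\bar x)$ times a factor in $[1,2]$. By inclusion--exclusion,
\begin{equation}\label{eq:IE}
U_\sigma(\bar x)=\sum_\Gamma(-1)^{e(\Gamma)}\,\EE\Big[\mathbf 1_\Gamma\cdot\prod_{i=1}^rf(\bar x,\bar v_i)\Big].
\end{equation}
Here $\Gamma$ ranges over the graphs on the $a+rt$ variables with no edge between two roots, and $\mathbf 1_\Gamma$ indicates that variables adjacent in $\Gamma$ take equal values.

Consider a nontrivial component of $\Gamma$ with $p$ non-root variables. Its equalities hold with probability at most $n^{-p}$ if it contains a root, and with probability $n^{-(p-1)}$ otherwise. So if the edges of $\Gamma$ touch $u$ non-root variables, then $\EE\mathbf 1_\Gamma\le n^{-u/2}$. Moreover, $\EE\mathbf 1_\Gamma\le n^{-(u+1)/2}$ unless $\Gamma$ is a matching avoiding the roots. Each untouched block contributes an independent factor with mean $\sigma(\bar x)$. Hence, if $\Gamma$ touches exactly $j$ blocks, then its term in \eqref{eq:IE} is
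\begin{equation}\label{eq:term}
O\big(|\sigma(\bar x)|^{r-j}\,n^{-j/2}\big).
\end{equation}
The edgeless graph contributes $\sigma(\bar x)^r$. Considering separately whether or not $|\sigma(\bar x)|\sqrt n$ exceeds a large constant, we get
\[
U_\sigma(\bar x)\ge\tfrac12\sigma(\bar x)^r-O(n^{-r/2}).
\]
As $r$ is even, $z(G)\le0$ therefore implies $\EE_{\bar x}\,\sigma(\bar x)^r=O(n^{-r/2})$ for each $\sigma$. So every $\bar x$ satisfies $\sigma(\bar x)^r=O(n^{a-r/2})=O(n^{-r/4})$, which proves Item 2.

Now let $G$ be as in Item 1. By \eqref{eq:term}, the terms with $j<r$ are $o(n^{-r/2})$. The terms with $j=r$ are also $o(n^{-r/2})$, unless $\Gamma$ is a matching which avoids the roots and uses exactly one variable from each block. To sum over these matchings, put
\[
g_{\sigma,\bar x}(y)=\sum_{i=1}^t\EE\big[f(\bar x,\bar v)\mid\text{the $i$-th entry of $\bar v$ is $y$}\big].
\]
There are $(r-1)!!$ ways to pair up the blocks. Each pair of blocks, summed over the $t^2$ possible edges between them, contributes the factor $-\frac1n\EE_y\, g_{\sigma,\bar x}(y)^2$. Since $r/2$ is odd,
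\begin{equation}\label{eq:negative}
U_\sigma(\bar x)=-(r-1)!!\,\big(\EE_y\, g_{\sigma,\bar x}(y)^2\big)^{r/2}\,n^{-r/2}+o(n^{-r/2}),
\end{equation}
uniformly in $G$ and $\bar x$. In particular, $z_\sigma(G)\le o(n^{-r/2})$ for every $\sigma$.

Finally, we represent $\pi$ by $f(x,\bar v)=\prod_{c\in D}(G(x,v_c)-c)$. If $\deg(x)$ is within $2$ of $c_0n$, where $c_0\in D$, then
\[
g_{\pi,x}(y)=(G(x,y)-c_0)\prod_{c\in D\setminus\{c_0\}}(c_0-c)+O(1/n),
\]
which is bounded away from zero. By \eqref{eq:negative}, $z_\pi(G)\le-\Omega(n^{-r/2})$. Hence $z(G)<0$.
\end{proof}

We now restate Lemma \ref{lem:stat} in combinatorial terms. Fix sets $D_k\subseteq D_k^+\subseteq D$ for $k=1,2$. In an arbitrary $n$-vertex graph $G$, the \emph{color} of a vertex $v$ is the element of $D$ nearest to $\deg(v)/n$, with ties broken downwards. Let $R_k(G)$ be the set of vertices with color in $D_k$, and call a vertex \emph{$k$-visible} if its color is in $D_k^+$. For a tuple $\bar y$ of one, two or three $k$-visible vertices, put
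\[
\beta_k(\bar y)=\sum_{v\in R_k(G)}(-1)^{\sum_iG(y_i,v)} .
\]
Such a tuple is \emph{$k$-dependent} if $\beta_k(\bar y)\ge|R_k(G)|/2$. We call $G$ \emph{exact} if it is $D$-regular and each of these sums $\beta_k(\bar y)$ equals $|R_k(G)|$ or $-1$.

The \emph{profile} of a tuple $\bar x$ records its pattern, the colors of its entries and, for $k=1,2$, which tuples of at most three of its $k$-visible entries are $k$-dependent. A \emph{rule} is a finite list of forbidden profiles. A graph \emph{obeys} the rule if none of its tuples has one of these profiles.

\begin{lemma}\label{lem:rules}
For every finite set of rules and every $\kappa>0$, there is a tuple $(h,w,b)$ such that the following holds for all large $n$ and all $n$-vertex graphs $G$.
\begin{enumerate}
\item If $G$ is exact and obeys the rules, then $G\in\Pi_{h,w,b}$.
\item If $G\in\Pi_{h,w,b}$ and $|R_1(G)|,|R_2(G)|\ge\kappa n$, then $G$ obeys the rules.
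\end{enumerate}
\end{lemma}

\begin{proof}
Consider the statistics
\[
\tau_c(x)=\prod_{c'\in D\setminus\{c\}}\frac{\deg(x)/n-c'}{c-c'},\qquad
\mu_k(\bar y)=\EE_v\Big[(-1)^{\sum_iG(y_i,v)}\sum_{c\in D_k}\tau_c(v)\Big],
\]
where $\bar y$ may be empty. Suppose that $\deg(v)/n$ is within $\eta$ of the color of $v$, for every $v$. Then
\begin{equation}\label{eq:approx}
\begin{gathered}
\tau_c(x)=\mathbf 1[x\text{ has color }c]+O(\eta),\\
\mu_k(\bar y)=\beta_k(\bar y)/n+O(\eta),\qquad \mu_k(\emptyset)=|R_k(G)|/n+O(\eta).
\end{gathered}
\end{equation}
For each forbidden profile $\omega$, let $\sigma_\omega(\bar x)$ be the product of the following bounded factors:
\begin{itemize}
\item the indicator that $\bar x$ has the pattern specified by $\omega$;
\item $\tau_{c_i}(x_i)$ for each $i$, where $c_i$ is the color that $\omega$ specifies for $x_i$;
\item $\mu_k(\bar y)$ for each $k$ and $\bar y$ which $\omega$ declares to be $k$-dependent;
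\item $\mu_k(\emptyset)-\mu_k(\bar y)$ for each $k$ and each tuple $\bar y$ of $k$-visible entries which $\omega$ declares not to be $k$-dependent.
\end{itemize}
Apply Lemma \ref{lem:stat} to $\pi$ and the statistics $\sigma_\omega$.

Suppose that $G$ is exact and obeys the rules. Then $\pi(x)=O(1/n)$, and \eqref{eq:approx} holds with $\eta=2/n$. Each $\bar x$ differs from $\omega$ in its pattern, in a color or, failing these, in a dependence. By exactness the corresponding factor is $O(1/n)$. So $\sigma_\omega(\bar x)=O(1/n)$, and $G\in\Pi_{h,w,b}$.

Now let $G$ be as in Item 2. Since $\pi(x)=O(n^{-1/4})$ for all $x$, \eqref{eq:approx} holds with $\eta=O(n^{-1/4})$. If some $\bar x$ had a forbidden profile $\omega$, then each factor of $\sigma_\omega(\bar x)$ would be at least $\kappa/2-o(1)$. This contradicts $\sigma_\omega(\bar x)=O(n^{-1/4})$.
\end{proof}

Our next task is to construct the codes. We use the expander codes of Tanner \cite{Tanner} and Sipser and Spielman \cite{SS}. The expander must be given by linear maps over $\FF_2$, and we obtain it from the following theorem. Recall that $\mathrm{SL}_2=\mathrm{PSL}_2$ in characteristic $2$.

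\begin{theorem}[Morgenstern {\cite[Section 5]{Mor}}]\label{thm:Mor}
Let $q$ be a power of $2$ and let $\nu\ge2$ be even. Then $\mathrm{SL}_2(\FF_{q^\nu})$ has a symmetric generating set $\{g_1,\dots,g_{q+1}\}$ such that every eigenvalue of the Cayley graph, apart from the simple eigenvalue $q+1$, has absolute value at most $2\sqrt q$.
\end{theorem}

Fix the constants
\[
q=2^{28},\qquad d=q+1,\qquad \delta=10^{-7},\qquad K_0=2000dq^4 .
\]
By the Gilbert--Varshamov bound, we may also fix a linear code $C_0\subseteq\FF_2^d$ of dimension at least $0.95d$ and minimum distance at least $d/1000$.

Given $n$, let $\nu$ be the largest even integer with $m:=q^{2\nu}-1\le n/(1000d)$. Put $K=\lfloor n/m\rfloor$ and $N=dm$. The maximality of $\nu$ gives
\[
1000d\le K\le n/m\le K_0 .
\]
Let $\Lambda=\FF_{q^\nu}^2$ and $\Lambda^*=\Lambda\setminus\{0\}$, so that $|\Lambda^*|=m$. We regard $\Lambda$ as a vector space over $\FF_2$. Its dimension is even, so it has a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ with $\langle x,x\rangle=0$ for all $x$. The elements $g_1,\dots,g_d$ of Theorem \ref{thm:Mor} act on $\Lambda$ as invertible linear maps.

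The group acts transitively on $\Lambda^*$. So for fixed $x_0\in\Lambda^*$, a mean-zero function $f$ on $\Lambda^*$ lifts to the mean-zero function $g\mapsto f(gx_0)$ on the group. It follows that the operator $f\mapsto\sum_if\circ g_i$ has norm at most $2\sqrt d$ on mean-zero functions. Hence all $S_1,S_2\subseteq\Lambda^*$ satisfy the usual mixing inequality
\begin{equation}\label{eq:mixing}
|\{(x,i):x\in S_1,\ g_ix\in S_2\}|\le\frac{d|S_1||S_2|}m+2\sqrt{d|S_1||S_2|}.
\end{equation}

Let $E=\Lambda^*\times[d]$, and call its $N$ elements \emph{positions}. The position $(x,i)$ has \emph{direction} $i$, first endpoint $x$ and second endpoint $g_ix$. A \emph{$k$-star} is the set of positions with a given $k$-th endpoint. Each star contains one position of each direction, so we can identify it with $[d]$. Let $C\subseteq\FF_2^E$ consist of the words whose restriction to each of the $2m$ stars lies in $C_0$. Then $\dim C\ge N-2m\cdot0.05d=0.9N$. We need the standard distance bound for $C$ in a form which allows erasures.

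\begin{lemma}\label{lem:expansion}
Let $F,M\subseteq E$ satisfy $|M|\le|F|\le\delta N$. If every star meeting $F$ contains at least $d/1000$ elements of $F\cup M$, then $F=\emptyset$.
\end{lemma}

\begin{proof}
Let $S_k$ be the set of $k$-th endpoints of elements of $F$. The $k$-stars are disjoint, so $|S_k|\le2000|F|/d$. By \eqref{eq:mixing}, $|F|\le(4\cdot10^6\delta+4000/\sqrt d)|F|\le0.7|F|$.
\end{proof}

Taking $M=\emptyset$ shows that nonzero words of $C$ have weight greater than $\delta N$. Let $C\otimes C$ be the space of $E\times E$ matrices whose rows and columns all lie in $C$. Its dimension is $(\dim C)^2\ge0.81N^2$, and its nonzero elements have weight greater than $\delta^2N^2$. The next lemma applies to both $C$ and $C\otimes C$.

\begin{lemma}\label{lem:intersect}
Let $L\subseteq\FF_2^J$ be a subspace of dimension at least $\frac34|J|$. There are a set $I\subseteq J$ with $|I|\ge|J|/2$ and maps $\xi_1,\xi_2:2^I\to L$ such that for all $S_1,S_2\subseteq I$,
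\[
\supp\xi_1(S_1)\cap\supp\xi_2(S_2)=S_1\cap S_2 .
\]
\end{lemma}

\begin{proof}
Take a parity-check matrix for $L$ with at most $|J|/4$ rows. Let $J_1$ index a basis of its column space. Let $J_2\subseteq J\setminus J_1$ index a basis of the span of the remaining columns, and put $I=J\setminus(J_1\cup J_2)$. For $S\subseteq I$ and $k=1,2$, the sum of the columns in $S$ is a sum of columns in $J_k$. So there is $\xi_k(S)\in L$ with $S\subseteq\supp\xi_k(S)\subseteq S\cup J_k$.
\end{proof}

Since $n-Km<m\le N/2$, Lemma \ref{lem:intersect} lets us fix $\alpha^1,\alpha^2\in C$ such that
\[
T:=\supp\alpha^1\cap\supp\alpha^2\quad\text{has size}\quad n-Km .
\]
Write $\alpha_e=(\alpha^1_e,\alpha^2_e)$. These two codewords serve only to handle values of $n$ not divisible by $m$.

We can now describe the hard instances. Each vertex has one of the following \emph{roles}:
\begin{itemize}
\item the \emph{reference} roles $\mathsf R_1,\mathsf R_2$;
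\item for each $i\in[d]$, four roles of \emph{direction} $i$: the row role $\mathsf P_i$, the column roles $\mathsf A_i,\mathsf B_i$, and the \emph{spare} role $\mathsf S_i$;
\item the \emph{filler} roles $\mathsf W_j$, for $1\le j\le K-3d-2$.
\end{itemize}
An \emph{address} is a pair $v=(\rho,x)$, where $\rho$ is a role and $x\in\Lambda^*$. If $\rho$ has direction $i$, then $v$ has \emph{position} $(x,i)$ and \emph{labels} $\ell_1(v)=x$ and $\ell_2(v)=g_ix$. For the other roles, $\ell_1(v)=\ell_2(v)=x$. Let $V$ consist of the $Km$ addresses with a non-spare role, together with the spare addresses whose position is in $T$. Thus $|V|=n$. A row or spare vertex at position $e$ is given the \emph{tag} $\alpha_e$, and the other vertices have no tag.

Consider all triples $(K',\rho,\text{tag})$, where $1000d\le K'\le K_0$ and $\rho$ is a role for the value $K'$. The tag is any element of $\FF_2^2$ for a row role, is $(1,1)$ for a spare role, and is absent otherwise. Identify these triples with distinct rationals in $[0.3,0.31]$, and let $D$ be the resulting set of colors. Let $D_k$ consist of the colors with role $\mathsf R_k$. Let $D_k^+$ consist of all colors except those with a role $\mathsf W_j$, $j\not\equiv k\pmod 2$. None of these sets depends on $n$. Through its color, a vertex of an \emph{arbitrary} graph now has a role, and possibly a direction and a tag.

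For $X,Y\in C\otimes C$ we build a graph $G_{X,Y}$ on $V$. Each $v\in V$ has an intended color $c_v$, given by $K$, its role and its tag. During the construction, visibility refers to this color.
\begin{enumerate}
\item For $k=1,2$, join each $k$-visible vertex $v$ to $(\mathsf R_k,y)$ if and only if $\langle\ell_k(v),y\rangle=1$. This is consistent and creates no loops, because the two labels of a reference vertex coincide, the form is symmetric, and $\langle y,y\rangle=0$.
\item Join the row vertex at position $e$ to the $\mathsf A$-vertex at position $e'$ if $X_{e,e'}=1$, and to the $\mathsf B$-vertex at position $e'$ if $Y_{e,e'}=1$.
\item Raise the degree of each non-filler vertex $v$ to $\lfloor c_vn\rfloor$ by joining it to fillers. Use roles $\mathsf W_j$ with $j$ even if $v$ has role $\mathsf R_1$, and with $j$ odd otherwise.
\item Add edges among the fillers so that each filler $v$ has degree $\lfloor c_vn\rfloor$ or $\lfloor c_vn\rfloor-1$.
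\end{enumerate}

\begin{lemma}\label{lem:instance}
Stages 3 and 4 can be carried out so that the edges they add depend only on $n$ and on the numbers of ones in the rows and columns of $X$ and $Y$. In the resulting graph $G_{X,Y}$, every vertex has its intended color. The graph is exact, and a tuple of at most three $k$-visible vertices is $k$-dependent if and only if its $\ell_k$-labels sum to zero.
\end{lemma}

\begin{proof}
There are at most $(3d+3)m\le0.004n$ non-fillers, and between $0.49n$ and $0.501n$ fillers of each parity. After Stage 2, a reference vertex has $(m+1)/2$ neighbors in each filler role of one parity and none in the other filler roles, so its degree is below $0.26n$. All other degrees are at most $0.004n$. So Stage 3 is possible, and it uses no pair considered in Stages 1 and 2.

After Stage 3, each filler needs between $0.29n$ and $0.31n$ further neighbors. Lower one of these demands by $1$ if necessary to make their sum even, and order them as $d_1\ge d_2\ge\cdots$. By the Erd\H os--Gallai theorem \cite{EG}, they form the degree sequence of a graph provided that for all $j$,
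\[
\sum_{i\le j}d_i\le j(j-1)+\sum_{i>j}\min(d_i,j).
\]
The left side is at most $0.31nj$. If $j\ge0.32n$, this is at most $j(j-1)$. Otherwise, the last sum has at least $0.6n$ terms, each at least $0.9j$. So Stage 4 is possible. Both stages need only the degrees after Stage 2, and we fix one outcome for each list of such degrees.

The graph is $D$-regular with the intended colors. For a tuple $\bar v$ of $k$-visible vertices,
\[
\beta_k(\bar v)=\sum_{y\in\Lambda^*}(-1)^{\langle\sum_i\ell_k(v_i),\,y\rangle}.
\]
This is $m=|R_k(G_{X,Y})|$ if the labels sum to zero, and is $-1$ otherwise.
\end{proof}

Call two vertices \emph{$k$-equivalent} if they form a $k$-dependent pair. We impose the following conditions on a graph $G$, for $k=1,2$. Each concerns only the profiles of tuples of bounded length and does not depend on $n$, so each is a rule.
\begin{enumerate}
\item[(a)] The colors of any two vertices have the same first coordinate $K'$.
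\item[(b)] No $k$-visible vertex is $k$-dependent on its own. No two distinct $k$-visible vertices with the same role are $k$-equivalent.
\item[(c)] If $u_1,u_2,u_3\in R_k(G)$ form a $k$-dependent triple and $v$ is $k$-visible, then $\sum_{i=1}^3G(v,u_i)$ is even.
\item[(d)] Every $1$-dependent triple of vertices with a common direction is $2$-dependent.
\item[(e)] For every set of at most $2d$ pairwise $k$-equivalent tagged vertices, there are $c^1,c^2\in C_0$ such that each vertex of direction $i$ in the set has tag $(c^1_i,c^2_i)$.
\item[(f)] Let $v_1,\dots,v_d$ be pairwise $k$-equivalent. Suppose that they have roles $\mathsf P_1,\dots,\mathsf P_d$ and $u$ has a column role, or that they have roles $\mathsf A_1,\dots,\mathsf A_d$ or $\mathsf B_1,\dots,\mathsf B_d$ and $u$ has a row role. Then $(G(u,v_i))_{i\in[d]}\in C_0$.
\item[(g)] Two $1$-equivalent vertices with roles $\mathsf A_i$ and $\mathsf B_i$ have no common neighbor with a row role.
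\end{enumerate}
Let $\Pi=\Pi_{h,w,b}$ be the property given by Lemma \ref{lem:rules} for these rules and $\kappa=1/(2K_0)$.

\begin{lemma}\label{lem:yes}
If $X,Y\in C\otimes C$ have disjoint supports, then $G_{X,Y}\in\Pi$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:rules} and \ref{lem:instance}, it suffices to check the rules, reading ``$k$-dependent'' as ``the $\ell_k$-labels sum to zero''. Rule (a) is clear. Rule (b) holds because labels are nonzero, and an address is determined by its role and either label. Rules (c) and (d) follow from the linearity of the form and of the maps $g_i$. In (e) and (f), the $k$-equivalent vertices have their positions in one $k$-star. So (e) follows from $\alpha^1,\alpha^2\in C$, and (f) from $X,Y\in C\otimes C$. Rule (g) says that the supports are disjoint.
\end{proof}

For the converse we need a simple form of the self-correction argument of \cite{BLR}.

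\begin{fact}\label{fact:BLR}
Let $Z\subseteq\Lambda$ with $|Z|\ge0.9|\Lambda|$. Suppose that $f:Z\to\FF_2$ satisfies $f(x)+f(y)=f(x+y)$ whenever $x,y,x+y\in Z$. Then $f$ extends to a linear function on $\Lambda$.
\end{fact}

\begin{proof}
For $x\in\Lambda$, put $\tilde f(x)=f(y)+f(y+x)$, where $y$ is any element with $y,y+x\in Z$. Given two such elements $y,y'$, choose $u$ with $u,u+x,u+y,u+y'\in Z$. Then $f(y)=f(u)+f(u+y)$ and $f(y+x)=f(u+y)+f(u+x)$, so $f(y)+f(y+x)=f(u)+f(u+x)$. The same holds for $y'$. Thus $\tilde f$ is well defined, and it agrees with $f$ on $Z$. Given $x,x'$, choosing $y$ with $y,y+x,y+x+x'\in Z$ shows that $\tilde f(x)+\tilde f(x')=\tilde f(x+x')$.
\end{proof}

Fix a constant $0<\gamma\le\delta^2/(100K_0)$ such that any two colors differ by more than $3\gamma$, and put $\eps=\gamma^2$. Note that $\gamma n\le\delta^2m/100$. The following lemma is the heart of the proof.

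\begin{lemma}\label{lem:no}
If the supports of $X,Y\in C\otimes C$ intersect, then $G_{X,Y}$ is $\eps$-far from $\Pi$.
\end{lemma}

\begin{proof}
Let $G'\in\Pi$ be a graph on $V$ whose adjacency matrix differs from that of $G=G_{X,Y}$ in fewer than $\eps n^2$ entries. We show that $X$ and $Y$ have disjoint supports.

Call a vertex \emph{steady} if at most $\gamma n$ entries of its row differ. All but at most $\gamma n$ vertices are steady, and a steady vertex has the same color in $G'$ as in $G$. So $R_k(G')$ and $R_k(G)$ differ in at most $\gamma n$ vertices, and $|R_k(G')|\ge m/2\ge\kappa n$. By Lemma \ref{lem:rules}, $G'$ obeys the rules. By (a), all its colors have first coordinate $K$. From now on, roles, tags, visibility and dependence refer to $G'$, while vertices keep their names in $V$.

\medskip\noindent\emph{Step 1: every vertex has labels.}
Say that $\lambda\in\Lambda$ is a \emph{new $k$-label} of a $k$-visible vertex $v$ if $G'(v,(\mathsf R_k,y))=\langle\lambda,y\rangle$ for all but at most $\gamma n$ elements $y\in\Lambda^*$. Distinct linear functions differ on half of $\Lambda$, so $v$ has at most one new $k$-label. We denote it by $\ell'_k(v)$. If $v$ is steady and $k$-visible, then $\ell'_k(v)=\ell_k(v)$.

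Let $\bar v$ be a tuple of at most three vertices which have new $k$-labels. The value of $\beta_k(\bar v)$ in $G'$ differs by at most $7\gamma n$ from $\sum_{y\in\Lambda^*}(-1)^{\langle\sum_i\ell'_k(v_i),y\rangle}$, which is $m$ or $-1$. Therefore
\begin{equation}\label{eq:newdep}
\bar v\text{ is $k$-dependent in }G'\iff\textstyle\sum_i\ell'_k(v_i)=0 .
\end{equation}

Now let $v$ be any $k$-visible vertex, and let $Z$ be the set of $y\in\Lambda^*$ for which $(\mathsf R_k,y)$ is steady. If three elements of $Z$ sum to zero, then the corresponding vertices are $k$-dependent by \eqref{eq:newdep}. So by (c), the function $y\mapsto G'(v,(\mathsf R_k,y))$ on $Z$ satisfies the hypothesis of Fact \ref{fact:BLR}. As $|\Lambda^*\setminus Z|\le\gamma n$, it follows that $v$ has a new $k$-label. This label is nonzero by (b).

\medskip\noindent\emph{Step 2: every vertex has an address.}
Let $v$ have direction $i$. Choose $x$ such that $(\mathsf P_i,x)$ and $(\mathsf P_i,x+\ell'_1(v))$ are both steady vertices. This excludes at most $2\gamma n+2$ elements of $\Lambda$. Together with $v$, these two vertices form a $1$-dependent triple. By (d) the triple is $2$-dependent, so
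\begin{equation}\label{eq:second}
\ell'_2(v)=g_ix+g_i(x+\ell'_1(v))=g_i\ell'_1(v).
\end{equation}

Define the \emph{new address} of any vertex $v$ to be $(\rho,\ell'_k(v))$, where $\rho$ is its role in $G'$ and $k$ is the least index for which $v$ is $k$-visible. If $\rho$ has a direction, we call the position of this address the \emph{new position} of $v$. By (b) and \eqref{eq:newdep}, distinct vertices have distinct new addresses. The new address of a steady vertex is its old one. By \eqref{eq:newdep} and \eqref{eq:second}, vertices whose new positions lie in a common $k$-star are $k$-equivalent.

\medskip\noindent\emph{Step 3: every address in $V$ is occupied.}
Let $V'$ be the set of new addresses, so $|V'|=n=|V|$. Let $F$ be the set of $e\in E$ such that some tagged vertex has new position $e$ and a tag different from $\alpha_e$. Such a vertex is not steady, so $|F|\le\gamma n\le\delta N$. Let $M$ be the set of $e\in E$ which are not the new position of any tagged vertex.

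If $e\in M$, then the row address at $e$ lies in $V\setminus V'$. An element of $V'\setminus V$ is a spare address at some position $e\notin T$. The vertex occupying it has tag $(1,1)\ne\alpha_e$, so $e\in F$. Hence
\begin{equation}\label{eq:count}
|M|\le|V\setminus V'|=|V'\setminus V|\le|F| .
\end{equation}

Consider a $k$-star meeting $F$. At most $2d$ tagged vertices have their new position in it, and they are pairwise $k$-equivalent. Let $c^1,c^2\in C_0$ be given by (e). As the star meets $F$, there is $j\in\{1,2\}$ such that $c^j$ differs from the restriction of $\alpha^j$ to the star. These two words of $C_0$ then differ in at least $d/1000$ positions, and each such position lies in $F\cup M$. Lemma \ref{lem:expansion} gives $F=\emptyset$, and so $V'=V$ by \eqref{eq:count}.

\medskip\noindent\emph{Step 4: the codewords are unchanged.}
By Step 3, each $e\in E$ is the new position of exactly one row vertex, one $\mathsf A$-vertex and one $\mathsf B$-vertex. Let $X'_{e,e'}$ be the adjacency in $G'$ between the row vertex with new position $e$ and the $\mathsf A$-vertex with new position $e'$. Define $Y'$ in the same way using $\mathsf B$-vertices. Applying (f) to all stars gives $X',Y'\in C\otimes C$. By (g), their supports are disjoint.

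We have $X'_{e,e'}=X_{e,e'}$ unless one of the two vertices is not steady or their adjacency was changed. So $X$ and $X'$ differ in at most $\gamma nN+\gamma^2n^2\le\delta^2N^2$ entries, which forces $X'=X$. Likewise $Y'=Y$. Hence $X$ and $Y$ have disjoint supports.
\end{proof}

It remains to carry out the reduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:intersect} to $C\otimes C$, obtaining $I,\xi_1,\xi_2$ with $|I|\ge N^2/2=\Omega(n^2)$. In the set disjointness problem, Alice holds $S_1\subseteq I$, Bob holds $S_2\subseteq I$, and they must decide whether $S_1\cap S_2=\emptyset$. Every public-coin protocol for this problem with error at most $\frac13$ communicates $\Omega(|I|)$ bits \cite{KS,Raz}.

Suppose that $\Pi$ has an $\eps$-tester making at most $Q$ queries on $n$-vertex inputs. Alice computes $X=\xi_1(S_1)$ and Bob computes $Y=\xi_2(S_2)$. They exchange the numbers of ones in all rows and columns, using $O(n\log n)$ bits. By Lemma \ref{lem:instance}, both now know all of $G_{X,Y}$ except for the entries of the other player's matrix. They run the tester on $G_{X,Y}$ with shared randomness, at a cost of at most one bit per query.

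If $S_1\cap S_2=\emptyset$, then $G_{X,Y}\in\Pi$ by Lemma \ref{lem:yes}. Otherwise $G_{X,Y}$ is $\eps$-far from $\Pi$ by Lemma \ref{lem:no}. So the protocol solves set disjointness, and $Q+O(n\log n)=\Omega(n^2)$. Finally, a canonical tester with sample complexity $s$ makes $\binom s2$ queries, so $s=\Omega(n)$.
\end{proof}

It is instructive to look at the case where the supports of $X$ and $Y$ meet in a single entry. Deleting one row vertex from $G_{X,Y}$ then leaves a graph on $n-1$ vertices which obeys all the rules. Lemma \ref{lem:no} holds because there is no way to add an $n$-th vertex to this graph, even after changing a small constant fraction of its edges. The equality in \eqref{eq:count} is where this is used: it turns rules which only forbid configurations into a guarantee that certain vertices exist.

\section{Proof of Theorem \ref{thm:sqrt}}\label{sec:sqrt}

The \emph{sign matrix} $A$ of a graph has $A_{uv}=1$ for edges, $A_{uv}=-1$ for non-edges, and zero diagonal. We first express $\phi$ in terms of $A$. For a symmetric $n\times n$ matrix $M$ with zero diagonal and entries in $[-1,1]$, define
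\[
\Phi(M)=\sum_{u,v,x,y\text{ distinct}}\big(4M_{uv}M_{vx}+2M_{uv}M_{xy}+4M_{uv}M_{vx}M_{xy}+M_{uv}M_{vx}M_{xy}M_{yu}\big).
\]
Write each edge indicator in $\phi(G)$ as $(1+A_{uv})/2$ and expand. The constant and linear terms cancel, and we get $\Phi(A)=8n(n-1)(n-2)(n-3)\phi(G)$. So $G\in\Pq$ if and only if $\Phi(A)\le0$.

\begin{lemma}\label{lem:Phi}
For $M$ as above, put $r_v=\sum_uM_{uv}$, $q_v=\sum_uM_{uv}^2$ and $S=\sum_vr_v$. Then
\begin{align*}
\Phi(M)={}&(4n-20)\|r\|^2+4r^{\top}Mr+2S^2-8\sum_vq_vr_v\\
&+\tr M^4-4\tr M^3-4n\sum_vq_v-2\sum_vq_v^2+O(n^2).
\end{align*}
Moreover, $|\tr M^3|\le n\sqrt{\tr M^4}$.
\end{lemma}

\begin{proof}
Let $F=\sum_vq_v\le n^2$. Removing from each unrestricted sum the terms with coinciding indices gives the following identities, whose left sides range over distinct indices:
\begin{align*}
\sum_{u,v,x} M_{uv}M_{vx}&=\|r\|^2-F,\\
\sum_{u,v,x,y} M_{uv}M_{xy}&=S^2-4(\|r\|^2-F)-2F,\\
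\sum_{u,v,x,y} M_{uv}M_{vx}M_{xy}&=r^{\top}Mr-2\sum_vq_vr_v+\sum_{u,v}M_{uv}^3-\tr M^3,\\
\sum_{u,v,x,y} M_{uv}M_{vx}M_{xy}M_{yu}&=\tr M^4-2\sum_vq_v^2+\sum_{u,v}M_{uv}^4 .
\end{align*}
Add them with weights $4(n-3)$, $2$, $4$ and $1$. The last assertion is the Cauchy--Schwarz inequality for the eigenvalues, since $\tr M^2\le n^2$.
\end{proof}

The next two lemmas give the spectral description of $\Pq$.

\begin{lemma}\label{lem:trace}
The sign matrix of every $n$-vertex graph in $\Pq$ satisfies $\tr A^4\le6n^3+O(n^{5/2})$.
\end{lemma}

\begin{proof}
Let $Q=\tr A^4$, and let $\lambda$ be the operator norm of $A$. Here $q_v=n-1$ for all $v$, and $2S^2-8(n-1)S\ge-8n^2$. So Lemma \ref{lem:Phi} gives
\[
0\ge\Phi(A)\ge(4n-20-4\lambda)\|r\|^2+Q-4n\sqrt Q-6n^3-O(n^2).
\]
Since $\lambda\le n$ and $\|r\|^2\le n^3$, this implies $Q=O(n^3)$. Then $\lambda\le Q^{1/4}=O(n^{3/4})$, so the first term on the right is nonnegative. Dropping it proves the lemma.
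\end{proof}

\begin{lemma}\label{lem:repair}
Let $\eps\in(0,1)$ and $n\ge n_0(\eps)$. If the sign matrix of an $n$-vertex graph $G$ satisfies $\tr A^4\le(6+\eps)n^3$, then $G$ is not $\eps$-far from $\Pq$.
\end{lemma}

\begin{proof}
We balance the row sums, shrink the matrix, and round it randomly. The operator norm of $A$ is $O(n^{3/4})$, so $\|A\mathbf 1\|^2=O(n^{5/2})$. Hence the set $U$ of vertices whose row sum has absolute value at most $n^{0.9}$ has size $n-O(n^{0.7})$. Let $P$ be the orthogonal projection onto the vectors which are supported on $U$ and have sum zero, and put $B=PAP$.

We have $B\mathbf 1=0$. Also $\tr B^4\le\tr A^4$, since multiplying by a projection does not increase singular values. The matrix $B$ vanishes outside $U\times U$. On $U\times U$, it is obtained from $A[U]$ by subtracting the row and column averages and adding the overall average. So $B_{uv}=A_{uv}+O(n^{-0.1})$ for $u,v\in U$.

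Put $\theta=1-\eps$, and let $M$ be $\theta B$ with its diagonal replaced by zeros. The entries of $M$ lie in $[-1,1]$, and its row sums are $O(1)$. We have $q_v=(\theta^2+o(1))n$ for $v\in U$, and $q_v=0$ otherwise. The triangle inequality for the Schatten $4$-norm gives $(\tr M^4)^{1/4}\le\theta(\tr A^4)^{1/4}+n^{1/4}$. By Lemma \ref{lem:Phi},
\[
\Phi(M)\le\big((6+\eps)\theta^4-4\theta^2-2\theta^4+o(1)\big)n^3\le-cn^3
\]
for some $c=c(\eps)>0$, because $(4+\eps)\theta^2<4$.

Let $G'$ contain each pair $uv$ independently with probability $(1+M_{uv})/2$, and let $A'$ be its sign matrix. As $\Phi$ is multilinear in the entries above the diagonal, $\EE\,\Phi(A')=\Phi(M)\le-cn^3$. Since $\Phi(A')\ge-11n^4$ always, $G'\in\Pq$ with probability at least $c/(11n)$. The number of entries in which $A'$ and $A$ differ has mean $(\eps/2+o(1))n^2$ and variance $O(n^2)$. By Chebyshev's inequality, it reaches $\eps n^2$ with probability $O(\eps^{-2}n^{-2})$, which is less than $c/(11n)$. So some $G'\in\Pq$ differs from $G$ in fewer than $\eps n^2$ entries.
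\end{proof}

To estimate $\tr A^4$ we count signed $4$-cycles in the sample. Cycle counts are a standard estimator of spectral moments; see, e.g., Kong and Valiant \cite{KV}.

\begin{lemma}\label{lem:variance}
Let $A$ be a sign matrix and $\mu=n^{-4}\tr A^4$. Let $x_1,\dots,x_s$ be independent uniform vertices, where $s\ge\max(4,\mu^{-1/2})$. Let $\hat\mu$ be the average of $A_{x_ix_j}A_{x_jx_k}A_{x_kx_l}A_{x_lx_i}$ over all distinct $i,j,k,l\in[s]$. Then $\EE\hat\mu=\mu$ and $\mathrm{Var}(\hat\mu)=O(\mu^{3/2}/s)$.
\end{lemma}

\begin{proof}
Each term has mean $\mu$. Let $\zeta_j$ be the largest second moment of the conditional expectation of a term given $j$ of its four vertices. Terms with no common index are independent. Terms with $j\geq1$ common indices have covariance at most $\zeta_j$, by the Cauchy--Schwarz inequality, and they form an $O(s^{-j})$ fraction of all pairs. Clearly $\zeta_4\le1$, and
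\[
\zeta_2\le\zeta_3\le\EE_{x,y}\big((A^2)_{xy}/n\big)^2=\mu .
\]
Given one vertex $x$, the conditional expectation is $(A^4)_{xx}/n^3$. This is nonnegative and has mean $\mu$. It is at most $\lambda^2(A^2)_{xx}/n^3\le\sqrt\mu$, where $\lambda\le n\mu^{1/4}$ is the operator norm of $A$. Thus $\zeta_1\le\mu^{3/2}$. Altogether, $\mathrm{Var}(\hat\mu)=O(\mu^{3/2}/s+\mu/s^2+1/s^4)$, and the first term dominates since $s\sqrt\mu\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
We start with the upper bound. Every sign matrix has $\tr A^4\ge(\tr A^2)^2/n$, so $\mu\ge1/(2n)$. Take $s=\lceil L\sqrt n/\eps^2\rceil$ for a large absolute constant $L$. By Lemma \ref{lem:variance} and Chebyshev's inequality, $|\hat\mu-\mu|\le\eps\mu/30$ with probability at least $\frac56$. Accept if and only if $\hat\mu\le(6+\eps/2)/n$. If $G\in\Pq$, then $\mu\le(6+o(1))/n$ by Lemma \ref{lem:trace}. If $G$ is $\eps$-far from $\Pq$, then $\mu>(6+\eps)/n$ by Lemma \ref{lem:repair}. In both cases the test errs with probability at most $\frac16$.

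This test can be simulated from a random $s$-set: first draw the pattern of coincidences among $x_1,\dots,x_s$, and then fill it with random distinct vertices of the set. The canonical tester accepts the induced subgraph if this simulation accepts with probability at least $\frac12$. By Markov's inequality, it errs with probability at most $\frac13$.

For the lower bound, let $s\le\sqrt n/50$. We construct a random graph in $\Pq$ and a random graph far from $\Pq$ whose $s$-vertex samples are both close in distribution to $G(s,1/2)$.

Let $G_1$ be a uniformly random member of $\Pq$ on $[n]$. By \cite[Lemma 2.4]{GSS}, at least a $1/(2n^4)$ fraction of all graphs on $[n]$ lie in $\Pq$. So the entropy of $G_1$ is at least $\binom n2-\log_2(2n^4)$. Every pair lies in a $\binom s2/\binom n2$ fraction of the $s$-sets, and all $s$-sets induce the same distribution. By Shearer's inequality \cite{CGFS}, this distribution has entropy at least
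\[
\frac{\binom s2}{\binom n2}\left(\binom n2-\log_2(2n^4)\right)=\binom s2-o(1).
\]
By Pinsker's inequality, its total variation distance from $G(s,1/2)$ is $o(1)$.

Next, put $k=\lfloor n/1000\rfloor$. Take $\Gamma\sim G(k,1/2)$ and a uniformly random map $\psi:[n]\to[k]$. Let $G_2$ be the blowup in which $uv$ is an edge if and only if $\psi(u)\psi(v)\in E(\Gamma)$. Conditioned on $\psi$ being injective on a given $s$-set, that set induces $G(s,1/2)$. This condition fails with probability at most $\binom s2/k\le0.2+o(1)$.

We claim that $G_2$ is always $0.1$-far from $\Pq$. Let $B$ be its sign matrix with $-1$ placed on the diagonal. Then $B$ has rank at most $k$ and Frobenius norm $n$. Let $A$ be the sign matrix of any graph in $\Pq$ on $[n]$, with singular values $\lambda_1\ge\lambda_2\ge\cdots$. Von Neumann's trace inequality, the Cauchy--Schwarz inequality and Lemma \ref{lem:trace} give
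\[
\tr(AB)\le n\Big(\sum_{i\le k}\lambda_i^2\Big)^{1/2}\le n\,(k\tr A^4)^{1/4}\le0.007^{1/4}n^2<0.3n^2 .
\]
If the two adjacency matrices differ in $\Delta$ entries, then $\tr(AB)=n(n-1)-2\Delta$. So $\Delta>n^2/3$, proving the claim.

A $0.1$-tester must therefore accept $G_1$ with probability at least $\frac23$, and $G_2$ with probability at most $\frac13$. But their $s$-vertex samples are at total variation distance at most $0.2+o(1)<\frac13$. Hence no canonical $0.1$-tester has sample complexity at most $\sqrt n/50$.
\end{proof}

\end{document}
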